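# Collisions of the Sum-Product Walk and the Accuracy of the Bethe Permanent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bethe permanent of a non-negative $n\times n$ matrix is within a factor $2^{n/2}$ of the permanent, and is often much closer. We identify what controls the error. The sum-product beliefs define a non-backtracking random walk, and we bound the logarithm of the error above and below in terms of the first time this walk revisits a vertex. Unless many beliefs are close to one, the two bounds are polynomially related. This gives a necessary and sufficient condition for the Bethe permanent to be accurate to within a factor $e^{o(n)}$.

As an application, suppose that all beliefs are bounded by a constant below $1/2$. Then the logarithmic error per row is exponentially small in the girth $g$, whereas for unrestricted matrices it can be of order $1/g$. In particular, Schrijver's lower bound counts the perfect matchings of a regular bipartite graph of logarithmic girth to within a factor $\exp(O(n^{1-c}))$. The proofs rest on an exact formula with non-negative terms for the error of the Bethe entropy, and on an energy estimate on the tree of paths.

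## I. Introduction

We study the gap between the following two quantities.

**Definition 1.** Let $\theta$ be a non-negative $n\times n$ matrix whose permanent $\operatorname{perm}(\theta)=\sum_\sigma\prod_i\theta_{i,\sigma(i)}$ is positive. Its *Bethe permanent* [1] is given by

$$\log\operatorname{perm}_{\mathrm B}(\theta)=\max_\gamma\sum_{e}\Big[\gamma_e\log\frac{\theta_e}{\gamma_e}+(1-\gamma_e)\log(1-\gamma_e)\Big],\tag{1}$$

where $e$ ranges over positions and $\gamma$ over doubly stochastic matrices. The entries of a maximizer are called *beliefs*. The *error* is

$$\Delta(\theta)=\frac1n\log\frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm B}(\theta)}.\qquad\square$$

### A. Accuracy of the Bethe Permanent

Vontobel [1] showed that the objective in (1) is concave and that, under mild conditions, the sum-product algorithm (SPA) finds its maximum. He also asked when the result is close to the permanent [1, Section VII]. The worst case is now known:

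$$0\le\Delta(\theta)\le\tfrac12\log2 .\tag{2}$$

The lower bound is due to Gurvits [2], building on Schrijver [3]. The upper bound is due to Anari and Rezaei [4].

Dong and Jain [5] proved the optimal bound $\Delta\le(2\log2)/g$ for matrices whose support has girth $g$. Girth does not characterize accuracy, however. The all-one matrix has girth $4$ and error $O(\log n/n)$.

### B. Main Result

**Definition 2.** Fix a maximizer $\gamma$ in (1) and a number $\kappa\in(0,1/2]$. Let $G$ be the bipartite graph on the $2n$ rows and columns whose edges are the positions with $\gamma_e>0$.

- An edge is *heavy* if $\gamma_e>1-\kappa$. The heavy edges form a matching. Let $\varphi n$ be its size and $V_0$ its vertex set.
- The *sum-product walk* $v_0,v_1,\ldots$ starts at a uniformly random vertex and leaves it along $e$ with probability $\gamma_e$. After arriving along $e$, it continues along $e'\ne e$ with probability $\gamma_{e'}/(1-\gamma_e)$. It is terminated on visiting $V_0$.
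- The *collision time* $\tau$ is the first $j$ with $v_j\in\{v_0,\ldots,v_{j-1}\}$. If the walk is terminated first, then $\tau=\infty$.
- The *collision rate* is $\delta=\mathbb E[1/\tau]$. Since $\tau\ge4$, we have $\delta\le1/4$. $\square$

**Theorem 3.** *For every $\theta$, $\gamma$ and $\kappa$ as above, with $\varepsilon=\sqrt\delta+\kappa\varphi$,*

$$\frac{\kappa^5}{3}\,\delta^5\ \le\ \frac{\kappa^5}{3}\,\mathbb E[\tau^{-5}]\ \le\ \Delta(\theta)\ \le\ \frac{9}{\kappa}\,\varepsilon\log\frac2\varepsilon .$$

*Proof:* The first inequality is Jensen's. The other two are proved in Sections IV and V. $\blacksquare$

The constants depend neither on $n$, nor on the degrees, nor on the range of the entries. If there are no heavy edges, the error lies between constant multiples of $\delta^5$ and $\sqrt\delta\log(1/\delta)$.

We do not obtain a deterministic approximation scheme for general matrices. Nor do we settle Vontobel's conjecture on lifts [1, Conjecture 51], for which we prove only a weak form (Corollary 16).

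### C. Related Work

For regular bipartite graphs, the qualitative picture was known. Abért, Csikvári, Frenkel, and Kun [6] showed that Schrijver's bound is asymptotically exact when short cycles are rare. Csikvári [7], [8] obtained improvements of that bound in the presence of short cycles, and Lelarge [9] treated irregular graphs and lifts. The main new points here are the polynomial upper bound and a two-sided statement for general weights.

Several recent algorithms improve on (2) by going beyond the Bethe permanent. Anari [10] and Narang and Perkins [11] lower the constant. Dong and Jain [12] achieve a factor $(1+\eta)^n$ for every fixed $\eta>0$, and Kudria, Luo, and Majid [13] achieve $e^{o(n)}$. Our subject is the Bethe permanent itself.

We borrow the following ideas.

- The tree of self-avoiding paths is due to Godsil [14], and Lemma 7 to Heilmann and Lieb [15].
- Allowing a small density of unmatched vertices is a standard device; see [6], [9], [12], [13].
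- The weights $\gamma_e/(1-\gamma_e)$ are those of the loop calculus [16], [17]. A related non-backtracking walk appears in [1, Section IV].

Theorem 9 follows quickly from Lemma 7 and may be implicit in earlier work.

### D. Overview of the Paper

Section II relates matchings to functions on trees of paths. Section III gives the exact formula. Sections IV and V prove the two halves of Theorem 3, and Section VI draws consequences. Section VII discusses the remaining gaps. Two longer proofs are in the appendices.

### E. Basic Notations and Definitions

Logarithms are natural and $0\log0=0$. We write $\sum_{e\ni v}$ for a sum over the edges at $v$, and $U+v$ for $U\cup\{v\}$. The parameters $s,t\in(0,1)$ always satisfy $s+t=1$.

## II. Matchings and Trees of Paths

In this section and the next, $G=(V,E)$ is any finite simple bipartite graph.

**Definition 4.** A vector $\xi\in\mathbb R^E$ is *admissible* if all $\xi_e$ are positive and all

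$$p_v=1-\sum_{e\ni v}\xi_e$$

are positive. Its *Bethe weights* are $b_e=\xi_e(1-\xi_e)$.

Given positive edge weights $a$ and a set $U\subseteq V$, let $Z(U)$ be the total weight of the matchings of $G-U$. Here a matching receives a factor $a_e$ for each of its edges and a factor $p_v$ for each uncovered vertex of $G-U$. Put $Z=Z(\emptyset)$. The *random matching* is a matching of $G$ chosen proportionally to its weight. $\square$

Expanding at a vertex $v\notin U$ gives

$$Z(U)=p_vZ(U+v)+\sum_{e=vw,\ w\notin U}a_eZ(U+v+w).\tag{3}$$

In particular, $Z(U+v)\le Z(U)/p_v$.

**Definition 5.** Fix a root $o\in V$. Let $\mathcal T_o$ be the tree of non-backtracking paths starting at $o$, and let $\mathcal S_o$ be the finite subtree of self-avoiding paths. The path of length zero is also denoted by $o$.

For a path $\pi$, let $p(\pi)$ be the value of $p$ at its last vertex, $\ell(\pi)$ its last edge, and $\pi^-$ its parent. Write $\pi e$ for its children, and $\pi'\succeq\pi$ if $\pi'$ extends or equals $\pi$. For a function $x$ on $\mathcal T_o$, put

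$$(K_ax)(\pi)=p(\pi)x(\pi)+\sum_e\sqrt{a_e}\,x(\pi e)-\sqrt{a_{\ell(\pi)}}\,x(\pi^-),$$

omitting the last term at the root. Let $K_a^{\mathcal S}$ be the same operator on $\mathcal S_o$, and let $\|x\|^2=\sum_\pi p(\pi)x(\pi)^2$. Define

$$f(\pi)=\frac{Z(V(\pi))}{Z}\prod_{e\in\pi}\sqrt{a_e}\quad(\pi\in\mathcal S_o),\qquad g(\pi)=\prod_{e\in\pi}\sqrt{\frac{\xi_e}{1-\xi_e}}\quad(\pi\in\mathcal T_o),$$

and set $f=0$ outside $\mathcal S_o$. Note that $f$ is unchanged when a path is reversed.

The *stopped walk* from $o$ takes its first edge $e$ with probability $\xi_e$. After arriving along $e$, it continues along $e'\ne e$ with probability $\xi_{e'}/(1-\xi_e)$. With the remaining probability it stops. Let $q_o$ be the probability that its path is not self-avoiding. $\square$

**Lemma 6.** *The following hold.*

*(a) For square-summable $x$, we have $\|x\|^2\le\sum_\pi(K_ax)(\pi)^2/p(\pi)$. The same holds for $K_a^{\mathcal S}$ on $\mathcal S_o$.*

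*(b) $K^{\mathcal S}_af=\mathbf 1_o$ and $K_bg=\mathbf 1_o$.*

*(c) $\|f\|^2=f(o)$. For $\pi\in\mathcal S_o\setminus\{o\}$,*

$$\sum_{\pi'\succeq\pi}p(\pi')f(\pi')^2=\sqrt{a_{\ell(\pi)}}\,f(\pi^-)f(\pi).$$

*(d) The path of the stopped walk equals $\pi$ with probability $p(\pi)g(\pi)^2$. In particular, $\|g\|=1$.*

*Proof:* (a) The operator $K_a$ is bounded and its off-diagonal part is antisymmetric. Hence $\|x\|^2=\sum_\pi x(\pi)(K_ax)(\pi)$. Apply Cauchy–Schwarz.

(b) The first identity is (3), applied at the last vertex of $\pi$. For the second, note that

$$\sqrt{b_e}\,g(\pi e)=\xi_eg(\pi),\qquad \sqrt{b_{\ell(\pi)}}\,g(\pi^-)=(1-\xi_{\ell(\pi)})g(\pi),$$

and use the definition of $p$.

(c) Multiply the equation in (b) at $\pi'$ by $f(\pi')$ and sum over $\pi'\succeq\pi$. All cross terms inside the subtree cancel.

(d) Multiply the transition probabilities. The walk stops almost surely because $\min_vp_v>0$. $\blacksquare$

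**Lemma 7** (Heilmann and Lieb [15])**.** *For $u$ and $v$ on opposite sides of $G$,*

$$\frac{Z(\{u,v\})}{Z}-\frac{Z(\{u\})Z(\{v\})}{Z^2}=\sum_{\pi:u\to v}f(\pi)^2,$$

*where the sum is over self-avoiding paths from $u$ to $v$.*

*Proof:* Superimpose a matching of $G-u-v$ and a matching of $G$, and exchange them along the alternating path that starts at $u$. If this path does not end at $v$, we obtain a matching of $G-v$ and a matching of $G-u$ with the same product of weights.

Every pair of the latter kind arises exactly once. Indeed, in such a pair an alternating path from $u$ to $v$ would have even length, which is impossible. The remaining pairs, whose path $\pi$ ends at $v$, have total weight $Z(V(\pi))^2\prod_{e\in\pi}a_e$. $\blacksquare$

## III. An Exact Formula for the Error of the Bethe Entropy

**Definition 8.** For $\xi$ in the matching polytope of $G$, let $H(\xi)$ be the largest entropy of a distribution on matchings with edge marginals $\xi$. Put

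$$H_{\mathrm B}(\xi)=\sum_e\big[-\xi_e\log\xi_e+(1-\xi_e)\log(1-\xi_e)\big]-\sum_vp_v\log p_v,\qquad X=H-H_{\mathrm B}.$$

Since $G$ is bipartite, an admissible $\xi$ is an interior point of the polytope. There are therefore unique weights $a$ for which the random matching has marginals $\xi$. We call them the *exact weights*. With $f$ built from the exact weights, define for $e=uv$

$$L_e(\xi)=\sum_{\pi:u\to v,\ \pi\ne e}f(\pi)^2 .\qquad\square$$

**Theorem 9.** *For admissible $\xi$, the exact weights satisfy $f(o)=1$ for every root $o$, and*

$$a_e=\frac{b_e}{1+L_e},\qquad\frac{\partial X}{\partial\xi_e}=\log(1+L_e).\tag{4}$$

*Consequently, for a doubly stochastic $\gamma$ with support $G$,*

$$X(\gamma)=\int_0^1\sum_e\gamma_e\log\big(1+L_e(s\gamma)\big)\,ds .\tag{5}$$

*Proof:* The vertex $o$ is uncovered with probability $p_oZ(\{o\})/Z$, and this must equal $p_o$. Hence $f(o)=1$.

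Let $e=uv$ and $r=Z(\{u,v\})/Z$, so that $\xi_e=a_er$. Lemma 7 gives

$$r-1=a_er^2+L_e=\xi_er+L_e.$$

Thus $r=(1+L_e)/(1-\xi_e)$, which is the first identity in (4).

The random matching is a Gibbs distribution with edge activities $a_e/(p_up_v)$. It therefore attains $H(\xi)$, and $\partial H/\partial\xi_e=-\log(a_e/(p_up_v))$. Direct differentiation gives $\partial H_{\mathrm B}/\partial\xi_e=-\log(b_e/(p_up_v))$. Subtracting proves the second identity.

Finally, $H$ is concave and upper semicontinuous, so it is continuous on the segment from $0$ to $\gamma$. Since $X(0)=0$, integration gives (5). $\blacksquare$

The quantity $L_e$ has a probabilistic meaning. Take two independent random matchings and condition on $e$ lying in exactly one of them. Then $e$ lies on a cycle of their union with probability $L_e/(1+L_e)$.

For a maximizer $\gamma$ in (1), the Gibbs variational principle gives $\log\operatorname{perm}(\theta)\ge\sum_e\gamma_e\log\theta_e+H(\gamma)$. Therefore

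$$n\Delta(\theta)\ge X(\gamma).\tag{6}$$

Every term in (5) is non-negative, in contrast to the signed terms of the loop calculus. So (5) and (6) contain Gurvits's inequality.

## IV. A Lower Bound on the Error

We return to the setting of Definition 2 and take $\xi=s\gamma$.

Consider a non-backtracking path with edges $e_1,\ldots,e_k$ that avoids $V_0$. Divide the probability that the stopped walk begins with this path by the probability that the sum-product walk, started at the same vertex, does so. The ratio is

$$s\prod_{i<k}\Big(1-\frac{t}{1-s\gamma_{e_i}}\Big).\tag{7}$$

It is at most $s^k$, and for $t\le\kappa$ it is at least $(1-t/\kappa)^k$.

The next lemma shows that collisions of the walk force the integrand in (5) to be large.

**Lemma 10.** *For $\xi=s\gamma$ on $G$, and $\Lambda=\sum_e\xi_e\log(1+L_e(\xi))$,*

$$\sum_{o}q_o\le8\,t^{-4}\Lambda .$$

*Proof:* See Appendix A. $\blacksquare$

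*Proof of the lower bound in Theorem 3:* By (7), we have $\sum_oq_o\ge2n\,\mathbb E[(1-t/\kappa)^\tau]$ for $t<\kappa$. The integrand in (5) is $\Lambda/s\ge\Lambda$. So (5), (6) and Lemma 10 give

$$\Delta\ge\frac14\,\mathbb E\int_0^\kappa t^4\Big(1-\frac t\kappa\Big)^{\tau}dt=6\kappa^5\,\mathbb E\Big[\frac1{(\tau+1)(\tau+2)\cdots(\tau+5)}\Big].$$

For $\tau\ge4$, the denominator is at most $15\tau^5$. $\blacksquare$

## V. An Upper Bound on the Error

We now use the Bethe weights in place of the exact weights. If the walk rarely collides, the random matching then has nearly the marginals that the SPA predicts.

**Lemma 11.** *Let $\xi$ be admissible on any bipartite graph, with all $p_v\ge t$, and take $a=b$. Let $P_e$ be the probability that the random matching contains $e$, and put $D_o=2q_o/t$. Then for every vertex $o$,*

$$\Big|\frac{Z(\{o\})}Z-1\Big|\le2\sqrt{D_o}+D_o,\qquad\sum_{e\ni o}|P_e-\xi_e|\le4\sqrt{D_o}.$$

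*Proof:* For $\pi\in\mathcal S_o$, let $h(\pi)\le1$ be the sum of $\xi_e$ over those children $\pi e$ that are not self-avoiding. The stopped walk follows $\pi$ and then collides with probability $h(\pi)g(\pi)^2$. Hence

$$\sum_{\pi\in\mathcal S_o}h(\pi)g(\pi)^2=q_o.$$

By Lemma 6(b), we have $K_b^{\mathcal S}(f-g)=hg$ on $\mathcal S_o$. By Lemma 6(a), the paths in $\mathcal S_o$ therefore contribute at most $q_o/t$ to $\|f-g\|^2$. The other paths contribute exactly $q_o$, by Lemma 6(d). Thus

$$\|f-g\|^2\le D_o .$$

The first claim follows because $Z(\{o\})/Z=\|f\|^2$ and $\|g\|=1$.

For the second claim, put $\hat f=f/\|f\|$. Then $p\hat f^2$ and $pg^2$ are probability distributions on paths. Under the first, the initial edge is $e$ with probability $\sqrt{b_e}f(oe)=P_e$, by Lemma 6(c). Under the second, this probability is $\xi_e$. The $\ell^1$ distance between the two distributions is at most

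$$\|\hat f-g\|\,\|\hat f+g\|\le2\|f-g\|\cdot2 .\qquad\blacksquare$$

Integrating these estimates along $\xi=s\gamma$ gives the following bound.

**Theorem 12.** *Let $m(u)=\mathbb E[(1-u)^{\tau-2}]$. For every $t\in(0,1/2]$,*

$$\Delta(\theta)\le\frac{2t}\kappa+2\varphi\log\frac4t+\int_t^1\Big(\frac9\kappa\sqrt{\frac{m(u)}u}+\frac{4m(u)}u\Big)\,du .$$

*Proof:* See Appendix B. $\blacksquare$

*Proof of the upper bound in Theorem 3:* We have $0<\varepsilon\le1$, since $\tau$ is finite when $\varphi=0$. If $\varepsilon>1/2$, the claim follows from (2).

Otherwise, take $t=\varepsilon$. Since $\tau\ge4$,

$$m(u)\le\mathbb E[e^{-u\tau/2}]\le\delta/u.$$

Theorem 12 now gives

$$\Delta\le\frac{2\varepsilon}\kappa+2\varphi\log\frac4\varepsilon+\frac{9\sqrt\delta}\kappa\log\frac1\varepsilon+4\sqrt\delta\le\frac\varepsilon\kappa\Big(5+9\log\frac1\varepsilon\Big)\le\frac{9\varepsilon}\kappa\log\frac2\varepsilon.\qquad\blacksquare$$

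## VI. Consequences

### A. A Criterion for Asymptotic Exactness

In this subsection we write $\varphi_\kappa$ and $\delta_\kappa$ to show the dependence on $\kappa$.

**Corollary 13.** *Consider a sequence of matrices, with a maximizer chosen for each, such that*

$$\lim_{\kappa\to0}\ \limsup_{n\to\infty}\ \varphi_\kappa\log(1/\kappa)=0.$$

*Then $\operatorname{perm}(\theta)=e^{o(n)}\operatorname{perm}_{\mathrm B}(\theta)$ if and only if $\delta_\kappa\to0$ for every fixed $\kappa$. The "only if" direction holds for all sequences.*

*Proof:* Necessity is the lower bound in Theorem 3. For sufficiency, fix $\kappa$ and put $\bar\varphi=\limsup_n\varphi_\kappa$. The upper bound gives $\limsup_n\Delta\le9\bar\varphi\log(2/(\kappa\bar\varphi))$. Now let $\kappa\to0$. $\blacksquare$

Given the beliefs, the criterion can be tested by linear algebra. Let $N_k$ count the pairs $i<j\le k$ with $v_i=v_j$ and $v_0,\ldots,v_j\notin V_0$. Its mean can be computed from powers of the transition matrix of the walk.

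We have $\mathbb P(\tau\le k)\le\mathbb EN_k\le k^2\,\mathbb P(\tau\le k)\le k^3\delta$. Taking $k=\min\{\lceil\delta^{-1/4}\rceil,2n\}$ for the upper estimate gives

$$\delta\le\min_{k\le2n}\Big(\frac1k+\mathbb EN_k\Big)\le9\delta^{1/4}+\frac1n.$$

### B. Exponential Accuracy in the Girth

**Corollary 14.** *Suppose that all beliefs are at most $\beta<1/2$ and that $G$ has girth at least $g$, where $g$ is even. Then*

$$\Delta(\theta)\le60\Big(\frac\beta{1-\beta}\Big)^{(g-2)/6}.$$

*Proof:* Take $\kappa=1/2$, so that $\varphi=0$. Put $k=g/2-1$ and $y=(\beta/(1-\beta))^k$.

A collision at time $j$ requires $v_j=v_i$ for some $i\le j-g$. Condition on the walk up to time $j-k$. At most one non-backtracking path of length $k$ leads from $v_{j-k}$ to $v_i$, and it is followed with probability at most $y$. Therefore $\mathbb P(\tau=j)\le jy$, and so $m(u)\le2y/u^2$.

If $y^{1/3}>1/2$, the claim follows from (2). Otherwise, Theorem 12 with $t=y^{1/3}$ gives

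$$\Delta\le4t+36\sqrt{2y/t}+4y/t^2\le60\,y^{1/3}.\qquad\blacksquare$$

The threshold $1/2$ is sharp. For the biadjacency matrix of a cycle of length $g$, the constant $1/2$ on the edges is a maximizer, and $\Delta=(2\log2)/g$.

**Corollary 15.** *Let $G$ be a $d$-regular bipartite graph with $2n$ vertices and girth $g$, where $d\ge3$. Its number of perfect matchings equals*

$$\Big(\frac{(d-1)^{d-1}}{d^{d-2}}\Big)^ne^{n\Delta},\qquad\text{with}\quad0\le\Delta\le60\,(d-1)^{-(g-2)/6}.$$

*If every vertex lies on a cycle of length $g$, then also $\Delta\ge d^{-g}/(96g^5)$.*

*Proof:* The point with $\gamma_e=1/d$ on every edge is stationary for (1), so it is a maximizer by concavity [1, Corollary 23]. Its value is the logarithm of the first factor. The upper bound is Corollary 14. The last claim follows from Theorem 3 with $\kappa=1/2$, since $\mathbb P(\tau=g)\ge d^{-g}$. $\blacksquare$

For example, the bipartite Ramanujan graphs of [18] have girth at least $\frac43\log_{d-1}n-O(1)$. For fixed $d$, Schrijver's formula thus counts their perfect matchings to within a factor $\exp(O(n^{7/9}))$. The girth bound of [5] gives $\exp(O(n/\log n))$ for these graphs.

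### C. Lifts

An *$M$-lift* $\tilde\theta$ of $\theta$ replaces each entry $\theta_e$ by $\theta_e$ times an $M\times M$ permutation matrix. Vontobel conjectured that $\operatorname{perm}(\tilde\theta)\le\operatorname{perm}(\theta)^M$ for every lift. Equivalently, $\Delta(\tilde\theta)\le\Delta(\theta)$.

**Corollary 16.** *If all beliefs of $\theta$ are at most $1-\kappa$, then every lift of every degree satisfies*

$$\Delta(\tilde\theta)\le C_\kappa\,\Delta(\theta)^{1/11},$$

*where $C_\kappa$ depends only on $\kappa$.*

*Proof:* We have $\operatorname{perm}_{\mathrm B}(\tilde\theta)=\operatorname{perm}_{\mathrm B}(\theta)^M$ by [1, Lemma 54]. Hence the lift of $\gamma$ is a maximizer for $\tilde\theta$.

The lifted walk projects onto the original walk, so it collides no earlier. Its collision rate therefore satisfies $\tilde\delta\le\delta\le(3\Delta(\theta))^{1/5}/\kappa$. Apply Theorem 3 to $\tilde\theta$, and use $\varepsilon\log(2/\varepsilon)=O(\varepsilon^{10/11})$. $\blacksquare$

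## VII. Comments and Conjectures

The term $\kappa\varphi$ in Theorem 3 cannot be dropped. For $\theta=\left(\begin{smallmatrix}1&\eta\\ \eta&1\end{smallmatrix}\right)$ with $0<\eta<1$, the maximizer is the identity matrix. Then $\delta=0$, although $\Delta=\frac12\log(1+\eta^2)$. Corollary 13 does not decide the case in which a positive fraction of the rows have a belief tending to one.

We do not expect the exponents in Theorem 3 to be optimal. Two examples limit any improvement.

- For a single long cycle, $\Delta=(2\log2)\,\mathbb E[\tau^{-1}]$.
- For the all-one matrix, $\tau$ is of order $\sqrt n$, while $\Delta$ is of order $\log n/n$ [1, Lemma 48].

These examples suggest the following.

**Conjecture 17.** *If all beliefs are at most $1-\kappa$, then $c_\kappa\mathbb E[\tau^{-2}]\le\Delta(\theta)\le C_\kappa\mathbb E[\tau^{-1}]$ for positive constants depending only on $\kappa$.* $\square$

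## VIII. Conclusions

As long as few beliefs are close to one, the Bethe permanent is accurate exactly when the walk defined by the beliefs takes a long time to meet itself. Both directions come from comparing the true path amplitudes $f$ with the sum-product amplitudes $g$. It remains open to find the correct exponents and to treat nearly frozen beliefs.

## Appendix A. Proof of Lemma 10

Here $p_v=t$ for all $v$, and $f$ is built from the exact weights $a$. Put

$$\lambda_e=\log(1+L_e),\qquad\mu_e=\min\{1,\lambda_e\},\qquad\eta_v=\sum_{e\ni v}\xi_e\mu_e\le1.$$

We use three facts. By (4),

$$0\le\sqrt{b_e}-\sqrt{a_e}\le\mu_e\sqrt{b_e}.\tag{8}$$

By (3),

$$f(\pi e)\le\sqrt{a_e}\,f(\pi)/t.\tag{9}$$

By Lemma 6(c) and $f(v)=1$, for every vertex $v$,

$$\sum_{\pi\in\mathcal S_v}f(\pi)^2=1/t.\tag{10}$$

Let $R=K_bf-\mathbf 1_o=K_b(f-g)$. Since $f$ vanishes outside $\mathcal S_o$, Lemma 6(a) and (d) give

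$$q_o\le\|f-g\|^2\le\frac1t\sum_{\pi\in\mathcal T_o}R(\pi)^2 .$$

It suffices to show that $\sum_o\sum_\pi R(\pi)^2\le8t^{-3}\Lambda$.

### A. Self-Avoiding Paths

For $\pi\in\mathcal S_o$, Lemma 6(b) gives

$$R(\pi)=\sum_e\big(\sqrt{b_e}-\sqrt{a_e}\big)f(\pi e)-\big(\sqrt{b_{\ell(\pi)}}-\sqrt{a_{\ell(\pi)}}\big)f(\pi^-).$$

Both terms of this difference are non-negative, so $R(\pi)^2$ is at most the sum of their squares.

Let $v(\pi)$ be the last vertex of $\pi$. By (8) and (9), the first term is at most $\eta_{v(\pi)}f(\pi)/t$. By (8), the squares of the second term, summed over the children of a fixed path $\pi'$, total at most $\eta_{v(\pi')}f(\pi')^2$. Hence

$$\sum_{\pi\in\mathcal S_o}R(\pi)^2\le2t^{-2}\sum_{\pi\in\mathcal S_o}\eta_{v(\pi)}f(\pi)^2 .$$

Sum over $o$, reverse the paths, and apply (10). The total is at most $2t^{-3}\sum_v\eta_v\le4t^{-3}\Lambda$.

### B. Colliding Paths

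Outside $\mathcal S_o$, the function $R$ is non-zero only at paths $\pi e$ with $\pi\in\mathcal S_o$, where $e=vw$ joins the last vertex $v$ of $\pi$ to an earlier vertex $w$. At such a path, $R(\pi e)^2=b_ef(\pi)^2$.

The reversal of $\pi$ starts with a path $\pi_0\ne e$ from $v$ to $w$. By Lemma 6(b), (9), and $\sum_{e'\ni w}a_{e'}\le s$,

$$\sqrt{a_{\ell(\pi_0)}}\,f(\pi_0^-)\le(t+s/t)f(\pi_0)\le f(\pi_0)/t.$$

Lemma 6(c) then gives $\sum_{\pi'\succeq\pi_0}f(\pi')^2\le t^{-2}f(\pi_0)^2$. Summing over $\pi_0$, over $e$, and over the two orientations of $e$, the colliding paths from all roots contribute at most

$$2t^{-2}\sum_eb_eL_e.$$

By (10) we have $L_e\le1/t$, and so $L_e\le(1+L_e)\lambda_e\le2\lambda_e/t$. The contribution is therefore at most $4t^{-3}\Lambda$. Adding the two parts completes the proof. $\blacksquare$

## Appendix B. Proof of Theorem 12

### A. Normal Form

Call a row or column *frozen* if it contains a belief equal to $1$. Let $\sigma$ be a permutation matrix of positive weight. Moving from $\gamma$ to $\gamma+x(\sigma-\gamma)$ changes the objective in (1) by

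$$(A-B)\,x\log(1/x)+O(x)\qquad(x\downarrow0).$$

Here $A$ is the number of edges of $\sigma$ outside $G$, and $B$ is the number of frozen rows whose edge is not used by $\sigma$.

Optimality of $\gamma$ gives $A\le B$. Each row counted by $B$ accounts for one edge counted by $A$. Hence $\sigma$ uses an edge of $G$ in every row that is not frozen.

It follows that the permanent and the Bethe permanent both factor over a frozen block and a non-frozen block. If the frozen block has size $n_0$, then by (2) it contributes at most $2^{n_0/2}\le(4/t)^{2n_0}$ to their ratio.

In the non-frozen block, we may set the entries outside $G$ to zero. All remaining beliefs lie in $(0,1)$. Stationarity shows that $\theta_e$ equals $\gamma_e(1-\gamma_e)$ up to row and column factors, and these factors do not affect the ratio.

So for this block we may assume $\theta_e=\gamma_e(1-\gamma_e)$. Its Bethe permanent is then $\prod_e(1-\gamma_e)$. Let $n_1=\varphi n-n_0$ be its number of heavy edges.

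### B. Removing the Heavy Edges

Let $G'=G-V_0$. On $G'$, take $\xi=s\gamma$ with the Bethe weights $b$. Then $p_v\ge t$ and $b_e\ge s\theta_e$. Let $Z_s$ be the corresponding value of $Z$, and put

$$Q(s)=Z_s\Big/\prod_{e\in G'}(1-s\gamma_e).$$

Split a perfect matching of the non-frozen block into the set $F$ of edges that meet $V_0$, and the rest. We make three estimates.

- The set $F$ covers at most $2n_1$ vertices of $G'$. For fixed $F$, its completions therefore have total weight at most $s^{-n}t^{-2n_1}Z_s$.
- The set $F$ consists of one edge in each row of $V_0$ and at most one further edge in each column of $V_0$. A row with heavy edge $e$ has sum at most $2(1-\gamma_e)$, and every column has sum at most $1$. So the possible sets $F$ have total weight at most $4^{n_1}\prod_{e\text{ heavy}}(1-\gamma_e)$, where the product is over this block.
- The other edges that meet $V_0$ have beliefs at most $1/2$, with total at most $n_1$. Their factors $1-\gamma_e$ have product at least $4^{-n_1}$.

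Moreover,

$$\prod_{e\in G'}\frac{1-s\gamma_e}{1-\gamma_e}\le e^{tn/\kappa},$$

and $\log(1/s)\le2t\le t/\kappa$ for $t\le1/2$. Combining these estimates with the bound for the frozen block gives

$$\Delta\le\frac{2t}\kappa+2\varphi\log\frac4t+\frac1n\log Q(1-t).\tag{11}$$

### C. Interpolation

Now let $s$ vary, and note that $Q(0)=1$. All sums below are over $G'$. Put $d_v=\sum_{e\ni v}\gamma_e\le1$, so that $p_v=1-sd_v$. Differentiating gives

$$\frac{d}{ds}\log Q=\sum_e\frac{P_e}{s}\,\frac{1-2\xi_e}{1-\xi_e}-\sum_vd_v\frac{Z(\{v\})}{Z}+\sum_e\frac{\gamma_e}{1-\xi_e}.$$

If we replace $P_e$ by $\xi_e$ and $Z(\{v\})/Z$ by $1$, the right-hand side becomes $2\sum_e\gamma_e-\sum_vd_v=0$. Since $1-\xi_e\ge\kappa$ and $\kappa\le1/2$, Lemma 11 therefore gives

$$\frac d{ds}\log Q\le\frac2{s\kappa}\sum_o\sqrt{D_o}+\sum_o\big(2\sqrt{D_o}+D_o\big)\le\frac3{s\kappa}\sum_o\sqrt{D_o}+\sum_oD_o,$$

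where $D_o=2q_o/u$ and $u=1-s$.

Formula (7) also applies to the stopped walk on $G'$. It gives $\sum_oq_o\le2n\,\mathbb E[s^\tau]=2ns^2m(u)$. By Cauchy–Schwarz,

$$\sum_oD_o\le\frac{4n\,m(u)}u,\qquad\sum_o\sqrt{D_o}\le2\sqrt2\,ns\sqrt{\frac{m(u)}u}.$$

Thus

$$\frac1n\frac d{ds}\log Q\le\frac9\kappa\sqrt{\frac{m(u)}u}+\frac{4m(u)}u .$$

Integrating over $0<s<1-t$ and substituting into (11) proves the theorem. $\blacksquare$
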